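\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep,topsep=3pt}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\mpc}{\mathsf{MPC}}
\newcommand{\mis}{\mathsf{MIS}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Breaking the Arboricity Barrier in $\mpc$:\\ Fast $\mis$ with Memory Almost Linear in the Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandt, Fischer, and Uitto showed that a \emph{Maximal Independent Set ($\mis$)} of an $n$-node tree can be found in $O(\log^3\log n)$ rounds of \emph{Massively Parallel Computation ($\mpc$)} with $n^\eps$ memory per machine. Later work reached $O(\log\log n)$ rounds, also for graphs of polylogarithmic arboricity. For polynomially large arboricity, the best known bound with strongly sublinear memory is $\tO(\sqrt{\log n})$.

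We extend the $O(\log\log n)$ bound from trees to the whole range of treewidths. For every constant $\eps>0$ and every $t$, an $\mis$ of a graph of treewidth $t$ can be computed with high probability in $O(\log\log n)$ rounds, with $t\cdot n^\eps$ memory per machine and linear total memory. The number of rounds does not depend on $t$, and no tree decomposition is given. For $t=n^{\Omega(1)}$ and strongly sublinear memory, this is an exponential speed-up. For $K_h$-minor-free graphs, memory $h^2n^\eps$ suffices.

Both results follow from one theorem: it is enough that, in every induced subgraph, there \emph{exists} a polynomially small fraction of the nodes whose removal makes all balls of polylogarithmic radius small.
\end{abstract}

\section{Introduction}

\paragraph{Massively Parallel Computation Model}
In the $\mpc$ model \cite{KSV10,GSZ11}, a graph with $n$ nodes and $m$ edges is spread over $M$ machines. Each machine holds $S\le n+m$ words of $O(\log n)$ bits. In one round, it performs a local computation and then sends and receives at most $S$ words. One aims for few rounds, small local memory $S$, and total memory $M\cdot S$ close to $n+m$.

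\paragraph{Linear and Sublinear Memory}
With $S=\widetilde{\Theta}(n)$, an $\mis$ of any graph can be found in $O(\log\log n)$ rounds \cite{GGKMR18}. In the \emph{low-memory} regime $S=n^{1-\Omega(1)}$, the best known bound is $\tO(\sqrt{\log n})$, due to Ghaffari and Uitto \cite{GU19}. Closing this gap is a central open problem of the area; see \cite{GG25}.

\paragraph{Trees and Related Work}
Brandt, Fischer, and Uitto \cite{BFU18} gave an $O(\log^3\log n)$-round algorithm for trees with $S=\tO(n^\eps)$ and near-linear total memory. For graphs of arboricity $\lambda$, Behnezhad et al.~\cite{BBD19} obtained $O(\sqrt{\log\lambda}\log\log\lambda+\log^2\log n)$ rounds. Ghaffari, Grunau, and Jin \cite{GGJ20} improved this to
\begin{equation}\label{eq:known}
O\big(\sqrt{\log\lambda}\,\log\log\lambda+\log\log n\big).
\end{equation}
On forests, $O(\log\log n)$ rounds are also achievable deterministically with linear total memory \cite{FGG23,GLMPU23}. Under the one-versus-two-cycles conjecture, component-stable low-memory $\mis$ algorithms need $\Omega(\log\log n)$ rounds \cite{GKU19,CDP21}.

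\paragraph{Between Trees and General Graphs}
We thus have $O(\log\log n)$ rounds at two extremes: treewidth $1$ with memory $n^\eps$, and treewidth up to $n$ with memory about $n$. In between, take treewidth $n^{0.01}$ and memory $n^{0.99}$. A machine can then store a separator many times over. Yet the arboricity may be polynomial, and \eqref{eq:known} is no better than the bound for general graphs. This paper fills in the range between the two extremes.

\subsection{Limitations of Known Low-Memory Techniques}

\paragraph{Degree Reduction}
The algorithms of \cite{BFU18,BBD19,GGJ20,FGG23} lower the maximum degree to a polynomial in $\lambda$ and $\log n$, and then treat what is left as a low-degree graph. If degree and arboricity are both $n^{0.01}$, the first stage gains nothing.

\paragraph{Graph Exponentiation}
Balls of radius $r$ can be collected in $O(\log r)$ rounds if they fit on a machine \cite{LW10}. Already in a binary tree, a ball of logarithmic radius is the whole graph. On forests, one can avoid exploring in the single heavy direction \cite{BLMOU23,GLMPU23}, but this relies on paths being unique. A pruned exponentiation for general graphs appears in \cite{GG25}, where it yields orientations and colorings.

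\paragraph{Partitioning}
Graphs with small separators fall into small components after the removal of an $\eta$-fraction of their nodes. For bounded degree, partition oracles find such components locally \cite{HKNO09,KSS21}. We need $\eta=n^{-\Omega(1)}$, and then the components have polynomial diameter even on a path. They are out of reach for $O(\log\log n)$ doubling steps. We therefore ask only for small \emph{balls}.

\subsection{Our Results}

Throughout, $0<\eps<1$ is an arbitrary constant. Hidden constants may depend on $\eps$, but not on the parameters $t$, $h$, and $s$ below.

\begin{theorem}\label{thm:tw}
There is an $O(\log\log n)$-round $\mpc$ algorithm with total memory $O(n+m)$ that w.h.p.\footnote{That is, with probability at least $1-n^{-c}$ for any desired constant $c$.}\ computes an $\mis$ of a graph $G$, provided that
\begin{enumerate}[a)]
\item $G$ has treewidth at most $t$, where $t\ge1$, and $S\ge t\,n^\eps$, or
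\item $G$ has no $K_h$ minor and $S\ge h^2n^\eps$.
\end{enumerate}
It suffices that the condition on $G$ holds in every ball of radius $\log^{c_1}n$, for an absolute constant $c_1$. The algorithm needs to know neither $t$ nor $h$.
\end{theorem}

With memory $S=n^\delta$, we thus get $O(\log\log n)$ rounds up to treewidth $n^{\delta-\eps}$. The bound \eqref{eq:known} guarantees this round complexity only for treewidth $2^{O(\log^2\log n)}$. On trees, Theorem~\ref{thm:tw} improves on \cite{BFU18} and matches the round and memory bounds of \cite{FGG23,GLMPU23}; it is not faster than the latter. Every graph has treewidth less than $n$. Hence, lowering the exponent of $t$ in a) would give an $O(\log\log n)$-round low-memory algorithm for all graphs.

Theorem~\ref{thm:tw} is a special case of the following result. The \emph{$r$-ball} of a node is the set of nodes within distance $r$ of it. Call $G$ \emph{$(\eta,s,r)$-separable} if every induced subgraph $H$ has a set $X$ of at most $\eta|V(H)|$ nodes such that all $r$-balls of $H-X$ have at most $s$ nodes.

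\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that, on $(n^{-\eps},s,\log^{c_0}n)$-separable graphs, an $\mis$ can be computed w.h.p.\ in $O(\log\log n)$ rounds, with any local memory $S\ge s\,n^\eps$ and total memory $O(n+m)$.
\end{theorem}

With slightly more total memory, the result carries over to matchings.

\begin{corollary}\label{cor:mm}
Under the assumptions of Theorem~\ref{thm:tw}, or those of Theorem~\ref{thm:main} with $c_0+1$ in place of $c_0$, a maximal matching can be computed w.h.p.\ in $O(\log\log n)$ rounds with total memory $O(m+n^{1+\eps})$.
\end{corollary}

\subsection{Our Approach in a Nutshell}

\subsection*{Shattering}
We split almost all nodes into $O(1)$ \emph{classes} such that, inside each class, balls of polylogarithmic radius fit on a machine. The set $X$ from the definition of separability appears only in the analysis.

\paragraph{Prune}
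The nodes are kept in groups, which start as singletons. Each group repeatedly doubles the radius of its view. After each doubling, it greedily packs short paths to many other groups. If the packing gets stuck, then deleting a few nodes confines the view to a few groups, and the doubling can continue. Otherwise, the group \emph{escapes}. The groups that never escape form a class.

\paragraph{Merge}
Escaped groups use their paths to merge into polynomially larger groups. A path that avoids congested nodes is unlikely to meet $X$, so its two ends usually lie close together in $G-X$. A path that does reach a congested node is cut there, and its group is matched with a random group that arrived at the same node. In both cases, most nodes of a new group lie in one ball of $G-X$. These balls have at most $s$ nodes. So after $O(1)$ levels, when the groups are much larger than $s$, few nodes can be left. This \emph{prune-and-merge} procedure is the main new ingredient. Its choice between cutting and routing along short paths is in the spirit of hop-constrained expander decompositions \cite{HRG22}.

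\paragraph{Subsample and Contract}
Prune-and-merge needs small degrees and a polynomial amount of spare memory. We obtain both by running it on a contracted and subsampled graph. A small set of edges then violates the guarantee on the balls, and we ignore these edges for the moment.

\subsection*{Post-Shattering}
We simulate the random greedy $\mis$ algorithm on a sample of the nodes, class by class, and then repair the conflicts on the ignored edges. In what remains, the degree bound drops polynomially for all but a polynomially small fraction of the nodes. A recursion of constant depth completes the $\mis$.

\section{Algorithm Overview and Roadmap}\label{sec:overview}

We now state the three main lemmas and derive the results from them.

\paragraph{Conventions}
The letters $n$ and $m$ always refer to the input graph, $n$ is sufficiently large, and from now on $\tO$ hides powers of $\log n$. Logarithms have base $2$. Separability is preserved when $s$ grows, so the algorithm may use $s=\min\{n,\lfloor S/n^\eps\rfloor\}$. An algorithm is \emph{efficient} if it takes $O(\log\log n)$ rounds with local memory $S$ and total memory $\tO(n+m)$. If an event that we claim w.h.p.\ does not occur, the run counts as failed. Failed runs contribute $0$ to all expectations.

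Sorting, prefix sums, aggregation by key, and copying records to all who request them take $O(1)$ rounds, with total memory linear in input plus output \cite{GSZ11,ASSWZ18}. The same tools pack tasks of size $O(S)$ onto machines. In particular, the edges of a node need not fit on one machine. We fix
\[
C=\lceil 40/\eps\rceil,\qquad \kappa=\big\lfloor n^{\eps/(20C(C+1))}\big\rfloor,\qquad \mu=\kappa^C,\qquad K=\mu^{C+1},\qquad \alpha=\lceil\log^{11}n\rceil .
\]
Thus $\kappa=n^{\Omega(1)}$ and $K\le n^{\eps/20}$.

The first lemma holds for arbitrary graphs. It is proved in Section~\ref{sec:gather}.

\begin{lemma}[Gathering]\label{lem:gather}
Let $H$ be a graph with at most $n$ nodes and $m$ edges, and let $r\le\log^{O(1)}n$ be a positive integer. There is an efficient algorithm that w.h.p.\ computes a family of node sets, called \emph{clusters}, such that
\begin{enumerate}[i)]
\item every node lies in $O(\log n)$ clusters,
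\item every $r$-ball of $H$ is contained in a cluster, and
\item every cluster has a \emph{center} in $V(H)$, and each member comes with a walk in $H$ of length at most $\alpha r$ to this center.
\end{enumerate}
\end{lemma}

Let $r_1=\lceil\log^3n\rceil$ and $R=\alpha r_1$. In the next two lemmas, $G$ is as in Theorem~\ref{thm:main}, and $G'$ is an induced subgraph with $N$ nodes and degrees at most $\Delta$, where $\Delta\ge1$.

\begin{lemma}[Shattering]\label{lem:shatter}
There is an efficient algorithm that w.h.p.\ computes $O(1)$ disjoint node sets of $G'$, called \emph{classes}, and a set $F$ of $\tO(N\Delta/\kappa)$ edges, such that for each class $W$ all $R$-balls of $G'[W]-F$ have at most $K^5s$ nodes. The expected number of nodes in no class is $\tO(N/\kappa)$.
\end{lemma}

Section~\ref{sec:shatter} contains the proof.

\begin{lemma}[Post-Shattering]\label{lem:post}
There is an efficient algorithm that w.h.p.\ computes an independent set $I$ of $G'$ such that at most $N\Delta/\kappa^{1/4}$ edges remain after removing $I$ and its neighbors.
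\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:shatter}. Sample each node into a set $Z$ independently with probability $q=\min\{1,\kappa^{1/3}/\Delta\}$. W.h.p., $G'[Z]$ has degrees at most $2\kappa$. Order the classified nodes by class, and uniformly at random within each class. Let $I_0$ be the greedy $\mis$, in this order, of the subgraph of $G'-F$ induced by the classified nodes of $Z$. Obtain $I$ by dropping from $I_0$ every node that has an $F$-edge to a node of $Z$. Then $I$ is independent in $G'$.

\paragraph{Computing $I_0$}
We treat the classes one after another. For a class $W$, let $H$ be the subgraph of $G'-F$ induced by the nodes of $W\cap Z$ that have no $(G'-F)$-neighbor selected in an earlier class. Consider the process in which, in each step, all nodes that precede all their remaining neighbors are selected and then deleted along with their neighbors. It produces the greedy $\mis$, and for a random order it ends w.h.p.\ after $O(\log^2n)$ steps \cite{BFS12}. So the outcome at a node can be found by simulating these steps on any induced subgraph of $H$ that contains its $r_1$-ball.

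Apply Lemma~\ref{lem:gather} to $H$ with radius $r_1$. Each cluster lies in an $R$-ball of $G'[W]-F$. With its incident edges in $H$, it occupies $O(\kappa K^5s)\le S$ words. We load each cluster onto a machine, which reports the outcome for the nodes whose $r_1$-ball lies in the cluster. By property i), the total memory is $\tO(n+m)$.

\paragraph{Remaining Edges}
Call a node \emph{exceptional} if it is unclassified, lies in $I_0\setminus I$, or has a neighbor in $I_0\setminus I$. Given $F$, we have $\E|I_0\setminus I|\le2q^2|F|=\tO(N/(\Delta\kappa^{1/3}))$. So in expectation there are $\tO(N/\kappa^{1/3})$ exceptional nodes, with $\tO(N\Delta/\kappa^{1/3})$ incident edges.

Call a classified node \emph{undominated} if it neither lies in $I_0$ nor has a $(G'-F)$-neighbor there. Every remaining edge lies in $F$, has an exceptional endpoint, or joins two undominated nodes in $G'-F$. If $q=1$, no node is undominated. Otherwise we use a standard argument \cite{ACGMW15,GGKMR18}. Fix the order and reveal $Z$ along it. Each classified $(G'-F)$-neighbor of a node $v$ that is not yet dominated at its turn is selected with probability $q$, and then dominates $v$. Hence, w.h.p., every undominated node has $O(\log n/q)$ undominated neighbors in $G'-F$.

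In total, $\tO(N\Delta/\kappa^{1/3})$ edges remain in expectation. By Markov's inequality, the claimed bound fails with probability $n^{-\Omega(1)}$. We keep the best of $O(1)$ independent runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We solve instances $(G',\Delta)$ recursively, starting from $(G,n)$. If $G'$ has no edges, we take all its nodes. Otherwise we apply Lemma~\ref{lem:post} and remove $I$ and its neighbors. A remaining node is \emph{low} if its remaining degree is at most $\Delta/\kappa^{1/8}$, and \emph{high} otherwise. There are at most $2N/\kappa^{1/8}$ high nodes. We first recurse on the low nodes, with degree bound $\Delta/\kappa^{1/8}$. We then recurse on the high nodes that still have no selected neighbor, with degree bound $\Delta$. The three independent sets together form an $\mis$ of $G'$.

In both calls, the product $N\Delta$ drops by a factor of at least $\kappa^{1/8}/2$. It starts at $n^2$, and a graph with $N\Delta<1$ has no edges. So there are $O(1)$ calls, and the algorithm is efficient.

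\paragraph{Linear Total Memory}
Say the algorithm above uses total memory $O((n+m)\log^an)$. We first shrink the input with Luby steps \cite{Luby86}. In such a step, each non-isolated node $v$ marks itself with probability $1/(2\deg v)$, and a marked node is selected unless a neighbor of larger (degree, ID) is marked. Removing the selected nodes and their neighbors deletes a constant fraction of the edges in expectation, and hence a constant fraction with constant probability. A trial needs $O(1)$ bits per node and edge. So $O(\log n)$ independent trials can be run and evaluated simultaneously in $O(n+m)$ words, and w.h.p.\ the best one deletes a constant fraction.

After $O(\log\log n)$ such steps, at most $m/\log^an$ edges remain. We select all isolated nodes and remove them. If fewer than $n/\log^an$ nodes are left, we pad with dummy isolated nodes. The new instance has size $O((n+m)/\log^an)$. It has at most $n$ nodes, so it satisfies the hypothesis of the theorem for its own number of nodes. Solving it takes total memory $O(n+m)$.
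\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Let $s=\lfloor Sn^{-\eps/4}\rfloor$. We first show that a graph as in a) or b), on at most $n$ nodes, falls into components of size at most $s$ after the removal of an $\tO(n^{-3\eps/8})$-fraction of its nodes.

For a), root a tree decomposition of width $t$. While more than $s$ nodes remain, take a deepest bag whose subtree contains more than $s$ remaining nodes. Remove the bag, and set aside the other nodes of the subtree; they form components of size at most $s$. This removes at most a $(t+1)/s$-fraction of the nodes.

For b), we use the theorem of Plotkin, Rao, and Smith \cite{PRS94}: a $K_h$-minor-free graph with $k$ nodes has $O(h\sqrt{k\log k})$ nodes whose removal leaves components of size at most $2k/3$. Apply it recursively to all components of size $k>s$, charging $O(h\sqrt{\log n/k})$ to each of their nodes. The charges to a node grow geometrically and sum to $O(h\sqrt{\log n/s})$.

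Now let $H$ be an induced subgraph of $G$. Take clusters as in Lemma~\ref{lem:gather}, with radius $r=\lceil\log^{c_0+1}n\rceil$. For $c_1=c_0+13$, each cluster lies in a ball of $G$ of radius $\log^{c_1}n$, so it can be broken up as above. Let $X$ be the union of the removed sets. By property i), $|X|\le n^{-\eps/4}|V(H)|$. By property ii), an $r$-ball of $H-X$ is a connected subset of a cluster that avoids $X$, so it has at most $s$ nodes. Thus $G$ is $(n^{-\eps/4},s,r)$-separable, and Theorem~\ref{thm:main} applies with $\eps/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mm}]
By the preceding proof, we may assume that $G$ is $(n^{-\eps},s,\log^{c_0+1}n)$-separable and $S\ge sn^\eps$. Let $d=n^{\eps/4}$.

First consider a subgraph with degrees at most $2d$. Its line graph has $O(nd^2)$ edges, and we pad it to $n'=\lceil nd\rceil\le n^2$ nodes. Any $k$ edges span at most $2k$ nodes of $G$. Take the set $X$ for these nodes, and delete the at most $4dn^{-\eps}k$ edges incident to $X$. This shows that the line graph is $(n'^{-\eps/4},sd,\log^{c_0}n')$-separable. As $sd\,n'^{\eps/4}\le S$, Theorem~\ref{thm:main} gives a maximal matching of the subgraph.

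The general case follows by filtering \cite{LMSV11}. Let $\Delta>d$ bound the current degrees, and let $Y$ be the set of nodes of degree above $\Delta/d^{1/3}$. Sample each edge incident to $Y$ with probability $p=d/\Delta$. W.h.p., the sample has degrees at most $2d$. Compute a maximal matching of it and remove the matched nodes. There are at most $(n+1)^{2|Y|}$ possible sets of matched nodes, and no surviving edge was sampled. By a union bound, w.h.p.\ only $O(|Y|\log n/p)$ edges incident to $Y$ survive. So $|Y|$ shrinks by a factor of at least $\sqrt d$. After $O(1)$ repetitions $Y$ is empty, and $\Delta$ has dropped by a factor of $d^{1/3}$. After $O(1)$ such drops, we are in the first case.
\end{proof}

\section{Shattering}\label{sec:shatter}

The Shattering Lemma rests on two statements. The first is proved in Section~\ref{sec:pm}.

\begin{lemma}[Prune-and-Merge]\label{lem:pm}
Let $Q$ be a graph with $N\le n$ nodes and degrees at most $2\kappa$, and let $1\le r\le\log^{O(1)}n$. In $O(\log\log n)$ rounds, with local memory $S$ and total memory $O(NK^3)$, one can w.h.p.\ compute $O(1)$ disjoint classes of nodes such that for each class $W$ all $r$-balls of $Q[W]$ have at most $K^2s$ nodes.

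Moreover, there is a constant $c_2=c_2(\eps)$ with the following property. If $X$ is a node set such that all $c_2r$-balls of $Q-X$ have at most $s$ nodes, then the expected number of nodes in no class is at most $\tO(N/\kappa)+Kn^{\eps/4}|X|$.
\end{lemma}

The second is a variant for spanners of the sampling arguments in \cite{KKT95,LMSV11}. Let $r_2=2\lceil\log n\rceil$.

\begin{lemma}[Edge Sampling]\label{lem:sample}
Let $H$ be a multigraph with $k\le n$ nodes, and let $H'$ keep each edge independently with probability $p$. W.h.p., for every node set $W$, only $O(k\log n/p)$ edges of $H[W]$ have endpoints at distance more than $r_2$ in $H'[W]$.
\end{lemma}

\begin{proof}
Scan the edges of $H'[W]$, and add an edge to an initially empty graph $J$ if its endpoints are at distance more than $r_2$ in $J$. Then $J$ has girth more than $r_2$. So it has no subgraph of minimum degree $3$, and hence at most $2k$ edges. There are thus only $n^{O(k)}$ candidates for the pair $(W,J)$. For a fixed candidate, consider the edges of $H[W]$ whose endpoints are at distance more than $r_2$ in $J$. If there are more than $ck\log n/p$ of them, then with probability at least $1-n^{-ck}$ one is sampled. In that case $J$ is not the result of the scan for $W$. A union bound over the candidates completes the proof.
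\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shatter}]
Let $R'=2\alpha r_2R$ and $b=K^3$.

\paragraph{Subsampling}
Let $G_1$ keep each edge of $G'$ with probability $\min\{1,\kappa/\Delta\}$. W.h.p., its degrees are at most $2\kappa$. Apply Lemma~\ref{lem:gather} to $G_1$ with radius $R'$. Call a cluster \emph{big} if it has more than $b$ nodes. There are $\tO(N/b)$ big clusters; let $U$ be their union. The nodes outside $U$ form the first class $W_0$. All $R'$-balls of $G_1[W_0]$ have at most $b$ nodes.

\paragraph{Contraction}
Each node of $U$ picks a big cluster containing it and takes its walk to the center. A node is \emph{busy} if it lies on more than $b$ of these walks. There are $\tO(N/b)$ busy nodes. Cut each walk at its first busy node, if there is one. A cut walk that contains a busy node either starts there or enters it from a non-busy neighbor. So every node lies on at most $1+2\kappa b\le3\kappa b$ cut walks.

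The cut walks end in $\tO(N/b)$ distinct nodes. Split each set of nodes whose cut walks have a common end into as few \emph{cells} of size at most $b$ as possible. There are $N'=\tO(N/b)$ cells. Contract the cells in $G'[U]$, dropping loops and keeping parallel edges. Let $Q$ keep each edge of this multigraph with probability $\kappa/(b\Delta)$, using fresh randomness. W.h.p., $Q$ has degrees at most $2\kappa$. Apply Lemma~\ref{lem:pm} to $Q$ with radius $R'$. This takes total memory $O(N'K^3)=\tO(N)$. For each class of $Q$, the union of its cells is a class of $G'$.

\paragraph{Unclassified Nodes}
Let $X$, with $|X|\le n^{-\eps}N$, be the set that separability provides for $G'$. Let $X'$ consist of the cells that contain a node whose cut walk meets $X$. Then $|X'|\le3\kappa b|X|$. Any two nodes of a cell outside $X'$ are within distance $2\alpha R'$ in $G'-X$. So the cells of a $c_2R'$-ball of $Q-X'$ lie in a ball of $G'-X$ of radius $O(\alpha R'^2)=O(\log^{63}n)$. With $c_0=64$, there are at most $s$ such cells. By Lemma~\ref{lem:pm}, the expected number of unclassified nodes of $G'$ is at most
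\[
b\big(\tO(N'/\kappa)+Kn^{\eps/4}\cdot3\kappa b\,n^{-\eps}N\big)=\tO(N/\kappa)+3\kappa K^7n^{-3\eps/4}N=\tO(N/\kappa).
\]

\paragraph{The Set $F$}
For each class $W$ of $Q$, apply Lemma~\ref{lem:gather} to $Q[W]$ with radius $r_2$. An edge of $G'$ between two cells of $W$ is put into $F$ if these cells share no cluster. Such cells are at distance more than $r_2$ in $Q[W]$. By Lemma~\ref{lem:sample}, this concerns $\tO(N'b\Delta/\kappa)=\tO(N\Delta/\kappa)$ edges. For every other edge inside the class, the cells of its endpoints are within distance $2\alpha r_2$ in $Q[W]$. Hence, once $F$ is removed, an $R$-ball inside the class lies in the cells of an $R'$-ball of $Q[W]$. It has at most $bK^2s=K^5s$ nodes.

We treat $W_0$ in the same way, with $G_1$ in place of $Q$ and single nodes in place of cells. This adds $\tO(N\Delta/\kappa)$ edges to $F$ if $\Delta>\kappa$, and none otherwise.
\end{proof}

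\subsection{Small Balls via Prune-and-Merge}\label{sec:pm}

We now prove Lemma~\ref{lem:pm}. We may assume that $r$ is a power of two.

\paragraph{Levels}
The algorithm goes through levels $i=0,1,\dots$ in order. Level $i$ consists of disjoint node sets, called \emph{groups}, which need not be connected. We maintain that
\begin{equation}\label{eq:levels}
\text{level $i$ has at most $3^iN/\mu^i$ groups, each of size at most $\mu^i$.}
\end{equation}
Level $0$ consists of all singletons. Level $i$ is \emph{processed} if $\mu^i\le\kappa s$. Processing creates one class, discards some nodes, and passes the others on to level $i+1$ or $i+C$. Nodes that arrive at an unprocessed level stay unclassified. Every level that can receive nodes satisfies $\mu^i\le\kappa s\mu^C\le n^2$, so there are $O(1)$ levels.

Fix a processed level $i$. Let $g=\mu^i$, and let $k=O(N/g)$ be the number of its groups.

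\paragraph{Pruning}
Initially, all groups are \emph{active} and $Y$ is their union. We run one iteration for each $\rho=1,2,4,\dots,r$. In it, every active group $A$ greedily builds its own multiset of paths in $Q[Y]$. The paths start in $A$ and have length at most $\rho$, where length $0$ is allowed. For $A$, a node is \emph{full} once it lies on $K\kappa$ of these paths, and a group is \emph{full} once $g$ of them end in it. A path may be added if it contains no full node and does not end in a full group. The packing ends in one of two ways.
\begin{itemize}
\item It reaches $Kg$ paths. Then $A$ \emph{escapes}: it keeps its paths and becomes inactive.
\item It has fewer than $Kg$ paths and none can be added. Then the full nodes are \emph{discarded}, and the full groups, fewer than $K$, become the \emph{territory} $T(A)$.
\end{itemize}
All groups work in parallel with the same $Y$. At the end of the iteration, the discarded nodes and the nodes of escaped groups leave $Y$. The class of level $i$ is the final set $Y$.

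\begin{claim}\label{cl:prune}
An iteration takes $O(1)$ rounds and $O(gK^3)$ words per group. In the end, all $r$-balls of $Q[Y]$ have at most $K^2s$ nodes, and $\tO(N/\kappa)$ nodes have been discarded.
\end{claim}

\begin{proof}
After iteration $\rho$, the following holds for every active group $A$: each node within distance $\rho$ of $A\cap Y$ in $Q[Y]$ lies in a group of $T(A)$. Indeed, a shortest path to this node avoids the full nodes of $A$, since they have left $Y$. As the path could not be added, it ends in a full group.

For $\rho=1$, the machine of $A$ needs only the edges incident to $A$. For iteration $2\rho$, it collects the groups in $T(B)$ for all active $B\in T(A)$, together with their edges. By the property above, applied twice, these contain all paths of $Q[Y]$ of length at most $2\rho$ that start in $A$. They occupy $O(K^2g\kappa)$ words, and the packed paths occupy $O(Kgr)$ words.

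A final $r$-ball lies in one territory, so it has at most $Kg\le K^2s$ nodes. In one iteration, a group discards at most $Kg(r+1)/(K\kappa)$ nodes. Summing over the $k$ groups and the $1+\log r$ iterations gives $\tO(N/\kappa)$.
\end{proof}

\paragraph{Cutting the Paths}
From here on, consider only the paths of escaped groups. There are at most $kKg=O(NK)$ of them. A node is \emph{popular} if it lies on more than $K\mu^4$ of these paths, so $\tO(N/\mu^4)$ nodes are popular. A path without popular nodes is \emph{free}. Every other path is cut at its first popular node, where it \emph{stops}. It is \emph{crowded} if at least $K\kappa\mu^2$ paths stop at that node, and \emph{lost} otherwise.

At most $K\kappa$ paths start at any one node, because they all belong to the group of that node. After cutting, a path that contains a popular node either starts there or enters it from an unpopular neighbor. Therefore
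\begin{equation}\label{eq:cong}
\text{after cutting, every node lies on at most $K\kappa+2\kappa\cdot K\mu^4\le3\kappa\mu^4K$ paths.}
\end{equation}

Give each escaped group a \emph{type} (free, crowded, or lost) shared by at least $Kg/3$ of its paths. There are $\tO(N/\mu^4)\cdot K\kappa\mu^2=\tO(NK/\kappa)$ lost paths. So the lost groups contain $\tO(N/\kappa)$ nodes, and we discard them.

\paragraph{Merging}
Each other escaped group $A$ has a \emph{gain} $\gamma$ and a distribution $q_A$ on the groups of level $i$.
\begin{itemize}
\item If $A$ is free, then $\gamma=\mu^C$. To sample from $q_A$, take a uniformly random free path of $A$ and output the group in which it ends.
\item If $A$ is crowded, then $\gamma=\mu$. To sample from $q_A$, take a uniformly random crowded path $P$ of $A$. Then take a uniformly random path $P'$ among all that stop at the same node as $P$, and output the group that owns $P'$.
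\end{itemize}
In the first case, $q_A(B)\le g/(Kg/3)=3/K$ for all $B$. In the second, $q_A(B)\le K\kappa/(K\kappa\mu^2)=1/\mu^2$. So in both cases $q_A(B)\le3/(\mu\gamma)$. By \eqref{eq:cong}, the machine of $A$ can compute $q_A$ from $O(Kg\cdot\kappa\mu^4K)=O(gK^3)$ words.

For each of the two types that occurs, we do the following separately. Every group of level $i$ becomes a \emph{leader} independently with probability $1/(2\gamma)$. Each group $A$ of the type picks a leader $B$ with probability proportional to $q_A(B)$. The union of the groups that picked $B$ is split into as few new groups of size at most $\gamma g$ as possible. These go to level $i+C$ for the free type and to level $i+1$ for the crowded type. The leader serves only as a name and need not take part in the union.

The bound on $q_A$ forces $k\ge\mu\gamma/3$. By Chernoff bounds, w.h.p.\ there are at most $k/\gamma$ leaders, and each $q_A$ gives the leaders total weight at least $1/(4\gamma)$. Consequently,
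\begin{equation}\label{eq:pick}
\Pr[\text{$A$ picks $B$ and the run has not failed}]\le\frac1{2\gamma}\cdot4\gamma\,q_A(B)=2q_A(B).
\end{equation}
Each leader accounts for at most one new group of size less than $\gamma g$. So level $j$ receives at most $(3^{j-1}+3^{j-C}+1)N/\mu^j\le3^jN/\mu^j$ groups, which maintains \eqref{eq:levels}.

This completes the algorithm. It takes $O(1+\log r)$ rounds. A group needs $O(gK^3)=O(\kappa K^3s)\le S$ words, and a level needs $O(NK^3)$ words. It remains to bound the number of nodes that reach an unprocessed level.

\paragraph{Stray Nodes}
Fix a set $X$ as in the lemma. For the analysis, every group $A$ has a \emph{home} node $z(A)$. The home of a singleton is its node, and a new group inherits the home of its leader. Let $D_i=(3^i-1)r$. A node of a group $A$ of level $i$ is \emph{stray} if no path of length at most $D_i$ in $Q-X$ joins it to $z(A)$. Let $e_i$ be the number of stray nodes at level $i$, so that $e_0=|X|$. We choose $c_2$ such that $D_i\le c_2r$ for all levels.

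\begin{claim}\label{cl:stray}
For every level $i$, we have $\E[e_i]\le54\kappa\mu^4n^{\eps/4}|X|$.
\end{claim}

\begin{proof}
Condition on the run up to the merging step of a processed level $i$. Call a cut path \emph{bad} if it starts at a stray node, contains a node of $X$, or is free and ends at a stray node. At most $K\kappa e_i$ paths are bad for the first reason. By \eqref{eq:cong}, at most $3\kappa\mu^4K|X|$ are bad for the second. Free paths end at unpopular nodes, so at most $K\mu^4e_i$ are bad for the third. Let $\beta_f$ and $\beta_c$ be the numbers of bad free and bad crowded paths. Then
\[
\beta_f\le K\big(2\mu^4e_i+3\kappa\mu^4|X|\big),\qquad \beta_c\le K\big(\kappa e_i+3\kappa\mu^4|X|\big).
\]

Call $B$ \emph{close} to $A$ if $z(A)$ and $z(B)$ are within distance $2D_i+2r$ in $Q-X$. If the experiment defining $q_A$ uses no bad path, its output is close to $A$. If $A$ picks a close leader, its non-stray nodes remain non-stray, since $3D_i+2r=D_{i+1}$. Otherwise, at most $g$ nodes of $A$ become stray.

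A free group chooses each of its free paths with probability at most $3/(Kg)$. So by \eqref{eq:pick}, the free groups create at most $2g\cdot3\beta_f/(Kg)=6\beta_f/K$ new stray nodes in expectation.

Summed over the crowded groups, the probability that $P$ is bad is likewise at most $3\beta_c/(Kg)$. The same bound holds for $P'$. Indeed, if $a$ paths stop at a node, then the probabilities that $P$ stops there sum to at most $3a/(Kg)$, and each of the $a$ paths is then taken as $P'$ with probability $1/a$. So the crowded groups create at most $12\beta_c/K$ new stray nodes in expectation.

We add the nodes that were already stray, and set $e_j=0$ for $j<0$. This gives, for $j\ge1$,
\[
\E[e_j]\le13\kappa\,\E[e_{j-1}]+13\mu^4\,\E[e_{j-C}]+54\kappa\mu^4|X|.
\]
The two different gains matter here: the large factor $\mu^4$ is paid only for a jump of $C$ levels. Let $\theta=\kappa^5$, so that $\theta^C=\mu^5$. Each of $13\kappa/\theta$, $13\mu^4/\theta^C$, and $1/\theta$ is at most $1/3$. By induction, $\E[e_j]\le54\kappa\mu^4\theta^j|X|$. Finally, $\theta^j=(\mu^j)^{5/C}\le n^{10/C}\le n^{\eps/4}$.
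\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pm}]
The resource bounds and the bound on the balls were shown above. The classes are disjoint, since only nodes of escaped groups move on. The processed levels discard $\tO(N/\kappa)$ nodes. At an unprocessed level $i$, there are $O(N/(\kappa s))$ groups by \eqref{eq:levels}. The non-stray nodes of a group lie in one $D_i$-ball of $Q-X$, so there are at most $s$ of them. The level thus contains at most $O(N/\kappa)+e_i$ nodes. At most $C$ unprocessed levels receive nodes, and $54C\kappa\mu^4\le K$. So Claim~\ref{cl:stray} gives the stated bound.
\end{proof}

\section{Gathering Neighborhoods}\label{sec:gather}

This section proves Lemma~\ref{lem:gather}. We apply the random-shift clustering of Miller, Peng, and Xu \cite{MPX13} to a low-hop emulator. The emulator, and its use for such clusterings, are due to Andoni, Stein, and Zhong \cite{ASZ20}; a related hierarchy is used in $\mpc$ by Chang and Quek \cite{CQ26}. Section~\ref{sec:emu} proves the properties of the variant we need, following the argument of \cite{ASZ20}. Building its levels one after another would take $O(\log^2\log n)$ rounds. Section~\ref{sec:pipe} avoids this by pipelining, an idea that \cite{GGJ20} applied to degree reduction.

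\subsection{A Low-Hop Emulator}\label{sec:emu}

\paragraph{The Hierarchy}
Let $q_0=1$, $b_j=2q_j^{-1/3}$, and $q_{j+1}=q_j/b_j$. Let $L$ be the first index with $q_L\le1/n$. Since $\log(1/q_j)=3((4/3)^j-1)$, we have $L=O(\log\log n)$ and $16^L=O(\log^{9.7}n)$. Let $A_0=V(H)$. For $j<L$, let $A_{j+1}$ keep each node of $A_j$ independently with probability $1/b_j$. Let $A_{L+1}=\emptyset$.

We define graphs $H_j$ on $A_j$ with positive integer weights and distances $d_j$. The graph $H_0$ is $H$ with unit weights. Ties between equally distant nodes are always broken by ID. For $v\in A_j$, let $\rho(v)=d_j(v,A_{j+1})$, which may be infinite. If it is finite, the \emph{pivot} $p(v)$ is the nearest node of $A_{j+1}$. The \emph{bunch} of $v$ is $B(v)=\{u\in A_j:d_j(v,u)<\rho(v)\}$. We suppress the index $j$ in $\rho$, $p$, and $B$.

A \emph{link} of weight $w$ is an edge $uv$ of $H_j$ of weight $w$, or a pair $u,v$ with $u\in B(v)$ and $d_j(u,v)=w$. For every link whose ends have distinct pivots, $H_{j+1}$ has an edge $p(u)p(v)$ of weight $\rho(u)+w+\rho(v)$. Among parallel edges we keep the lightest. By induction, an edge of weight $w$ represents a walk of length $w$ in $H$.

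\begin{claim}\label{cl:stretch}
If $u,v\in A_j$ have pivots and $d=d_j(u,v)<\infty$, then $d_{j+1}(p(u),p(v))\le\rho(u)+\rho(v)+9d$.
\end{claim}

\begin{proof}
We use induction on $d$. The claim is clear if $v=u$ or $v\in B(u)$. Otherwise, let $y$ be the first node after $u$ on a shortest path to $v$ with $a:=d_j(u,y)\ge\rho(u)$. Its predecessor $x$ is $u$ or lies in $B(u)$, and $\rho(x),\rho(y)\le2a$. The links $ux$ and $xy$ give
\[
d_{j+1}(p(u),p(y))\le\rho(u)+a+2\rho(x)+\rho(y)\le\rho(u)+7a.
\]
By induction, $d_{j+1}(p(y),p(v))\le2a+\rho(v)+9(d-a)$. Add the two bounds.
\end{proof}

\paragraph{The Emulator}
Let $\sigma_j=16^{L-j}$, and let $J_{L+1}$ be empty. The graph $J_j$ on $A_j$ consists of $J_{j+1}$ and two kinds of new edges:
\begin{itemize}
\item a \emph{bunch edge} $uv$ of length $\sigma_jd_j(u,v)$ for all $v\in A_j$ and $u\in B(v)\setminus\{v\}$;
\item a \emph{pivot edge} from $v$ to $p(v)$ of length $\sigma_{j+1}\rho(v)$ for all $v\in A_j\setminus A_{j+1}$ that have a pivot.
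\end{itemize}
Both ends of a new bunch edge lie outside $A_{j+1}$. Every edge represents a walk in $H$ that is no longer than the edge. Let $D_j$ denote the distance in $J_j$.

\begin{claim}\label{cl:hops}
We have $D_j\le\sigma_jd_j$. Any two connected nodes of $J_j$ are joined by a shortest path with at most $4(L-j)+1$ edges.
\end{claim}

\begin{proof}
For $j=L$, any two connected nodes are joined by a bunch edge, and both statements hold. We proceed by downward induction. Let $u\ne v$ and $d=d_j(u,v)<\infty$. If $v\in B(u)$, the bunch edge has length $\sigma_jd$. Otherwise $\rho(u)\le d$ and $\rho(v)\le2d$. Going through the pivots and using Claim~\ref{cl:stretch}, we get
\begin{equation}\label{eq:strict}
D_j(u,v)\le\sigma_{j+1}\big(2\rho(u)+2\rho(v)+9d\big)\le15\sigma_{j+1}d<\sigma_jd.
\end{equation}

Now take a shortest path in $J_j$, and a maximal subpath of it outside $A_{j+1}$, say from $x$ to $y$. This subpath consists of new bunch edges, so its length is at least $\sigma_jd_j(x,y)$. By \eqref{eq:strict}, either $y=x$ or $y\in B(x)$, so at most one edge is needed in its place. If the subpath is interior, it is preceded by $p(x)$ and followed by $p(y)$. Together with the two pivot edges, it has length at least
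\[
\sigma_{j+1}\big(\rho(x)+\rho(y)+16d_j(x,y)\big)\ge\sigma_{j+1}d_{j+1}(p(x),p(y))\ge D_{j+1}(p(x),p(y)).
\]
Hence the part of the path between its first and last node in $A_{j+1}$ can be replaced by a shortest path of $J_{j+1}$. At most two further edges are needed at each end.
\end{proof}

\subsection{Pipelined Gathering}\label{sec:pipe}

\begin{claim}\label{cl:pipe}
For $T\le\log^{O(1)}n$, the edges of $J_0$ of length at most $T$, with their walks in $H$, can w.h.p.\ be computed efficiently.
\end{claim}

\begin{proof}
Let $k_j=\Theta(b_j\log n)$ for $j<L$, and $k_L=|A_L|$. Given $A_j$, the graph $H_j$ is independent of $A_{j+1}$. So w.h.p.\ the bunch and the pivot of each $v\in A_j$ are among its $k_j$ nearest nodes in $H_j$. Also w.h.p., $|A_j|=\tO(q_jn)$ for $j<L$, and $|A_L|=O(\log n)$. As $q_jb_j^3=8$, we get $|A_j|k_j^3=\tO(n)$ for all $j$. In particular, each $H_j$ has $\tO(n+m)$ edges.

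For $0\le\tau\le\lceil\log T\rceil$, \emph{task $(j,\tau)$} computes a list for each $v\in A_j$. The list holds those of the $k_j$ nearest nodes of $v$ that are within distance $2^\tau$, with distances and walks. From these lists we can read off all pivots and bunch members within distance $2^\tau$. Given the edges of $H_j$ of weight at most $2^\tau$, the task therefore also produces the edges of $H_{j+1}$ of weight at most $2^\tau$.

We show that task $(j,\tau)$ takes $O(1)$ rounds once tasks $(j,\tau-1)$ and $(j-1,\tau)$ are done. For $\tau=-1$, the list of $v$ is $\{v\}$, and for $j=0$ the edges are given. Suppose that $u$ is among the $k_j$ nearest nodes of $v$, and that $x$ precedes $y$ on a shortest path from $v$ to $u$. Then $y$ is among the $k_j$ nearest nodes of $x$, since any node that beats $y$ from $x$ also beats $u$ from $v$. If $2^{\tau-1}<d_j(v,u)\le2^\tau$, the path splits into a part of length at most $2^{\tau-1}$, one edge $xy$, and another part of length at most $2^{\tau-1}$. By the observation just made, both parts are recorded in the lists of task $(j,\tau-1)$, and $xy$ is among the $k_j$ lightest edges at $x$. So we generate $O(k_j^3)$ candidates for each $v$, including its old list. We keep the shortest candidate for each endpoint, and then the best $k_j$ of length at most $2^\tau$. This uses total memory $\tO(n+m)$.

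We run task $(j,\tau)$ at time $j+\tau$. All tasks are done after $O(L+\log T)=O(\log\log n)$ rounds, and the final lists contain the required edges of $J_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gather}]
Let $\beta=1/(6\sigma_0r)$. Each node $z$ independently draws an integer $\delta_z\ge0$ with $\Pr[\delta_z\ge x]=(1-\beta)^x$. Each node $v$ joins the cluster of the center $z$ that maximizes $\delta_z-D_0(z,v)$, with ties broken by ID. W.h.p., all shifts are $O(\sigma_0r\log n)$, and hence at most $\alpha r$. The choice $z=v$ has nonnegative value, so the winner satisfies $D_0(z,v)\le\alpha r$.

We compute the edges of $J_0$ of length at most $\alpha r$ by Claim~\ref{cl:pipe}. On them, we run $4L+1$ Bellman--Ford steps, in which each node keeps its best value, the corresponding center, and a walk in $H$. By Claim~\ref{cl:hops}, this finds the clustering, and property iii) holds.

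Fix $v$ and $z$, and condition on all shifts except $\delta_z$. Then $z$ wins at $v$ exactly if $\delta_z$ reaches some threshold. Given that it does, it exceeds the threshold by more than $2\sigma_0r$ with probability $(1-\beta)^{2\sigma_0r+1}\ge1/2$. In that case $z$ wins on the whole $r$-ball of $v$, because $D_0\le\sigma_0d_0$. So each $r$-ball lies in one cluster with probability at least $1/2$. We run $O(\log n)$ independent clusterings in parallel and output all their clusters. This gives properties i) and ii) w.h.p.
\end{proof}

\section{Open Questions}

\paragraph{The Remaining Factor in the Memory}
Theorem~\ref{thm:tw} needs memory $t\cdot n^\eps$. For $t$ close to $n$, this is a factor of $n^\eps$ more than the algorithm of \cite{GGKMR18} needs. Our groups must grow by a polynomial factor per level, and we do not know how to avoid the resulting loss.
\begin{enumerate}
\item[P1] \emph{Does local memory $\tO(t)+n^\eps$ suffice for an $O(\log\log n)$-round $\mis$ algorithm on graphs of treewidth $t$?}
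\end{enumerate}

\paragraph{General Graphs}
An expander that is much larger than a machine is not separable. The question of \cite{BFU18} about general graphs is therefore not settled here.
\begin{enumerate}
\item[P2] \emph{What is the low-memory round complexity of $\mis$ on expanders of degree $n^{\Omega(1)}$?}
\end{enumerate}

\paragraph{Derandomization and Matching}
On forests, both of the following are known to be possible \cite{FGG23,GLMPU23}.
\begin{enumerate}
\item[P3] \emph{Can Theorem~\ref{thm:main} be made deterministic?}
\item[P4] \emph{Does Corollary~\ref{cor:mm} hold with linear total memory?}
\end{enumerate}

\end{document}
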